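\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\nw}{\mathcal{N}}
\newcommand{\ded}{\mathcal{P}}
\newcommand{\run}{\mathcal{R}}
\newcommand{\lm}{\mathit{lm}}
\newcommand{\pure}{\mathit{pure}}
\newcommand{\decl}{\mathit{decl}}
\newcommand{\deduc}{\mathit{deduc}}
\newcommand{\induc}{\mathit{induc}}
\newcommand{\trace}{\mathit{trace}}
\newcommand{\st}{\mathit{st}}
\newcommand{\buf}{\mathit{bf}}
\newcommand{\schLT}{\mathit{sch}(\ded)^{\mathrm{LT}}}
\newcommand{\relall}{\mathtt{all}}
\newcommand{\reltime}{\mathtt{time}}
\newcommand{\tsucc}{\mathtt{tsucc}}
\newcommand{\cand}{\mathtt{cand}}
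\newcommand{\chosen}{\mathtt{chosen}}
\newcommand{\other}{\mathtt{other}}
\newcommand{\before}{\mathtt{before}}
\newcommand{\hassender}{\mathtt{hasSender}}
\newcommand{\issmaller}{\mathtt{isSmaller}}
\newcommand{\hasmax}{\mathtt{hasMax}}
\newcommand{\rcvinf}{\mathtt{rcvInf}}

\title{Putting Dedalus on Stable Grounds, One Block at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dedalus is a variant of Datalog for programming asynchronous distributed systems. Ameloot, Van den Bussche, Marczak, Alvaro and Hellerstein proved that the traces of the fair runs of a Dedalus program are given exactly by the stable models of an associated Datalog program with negation. Their proof follows the fixpoint computations of the two semantics through several nested inductions. This paper gives a short, self-contained proof of the same theorem. We cut the ground program into blocks, on each of which stability is an elementary condition, and we put the blocks together again in causal order. The result is an explicit description of all stable models, from which both directions of the theorem follow.
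\end{abstract}

\noindent\textbf{Keywords:} Dedalus, Datalog, stable model semantics, splitting, asynchronous communication

\section{Introduction}

In declarative networking, the behavior of the nodes of a distributed system is written down as a set of logical rules~\cite{loo}. The language Dedalus~\cite{dedalus} has three kinds of rules, which let a node compute, remember, and send messages. The usual way to explain such a program is operational: nodes take turns, and messages wait in buffers for an arbitrary time.

\paragraph{Model-based semantics}
Ameloot et al.~\cite{source} give a second explanation. They translate a Dedalus program $\ded$ into a Datalog program with negation, $\pure(\ded)$, in which each fact carries a node and a local time. Additional rules guess the arrival time of each message, forbid arrivals in the causal past, and forbid infinitely many arrivals at once. The meaning of $\ded$ is then given by the stable models of $\pure(\ded)$.

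\paragraph{Correctness}
The main theorem of~\cite{source} says that the two explanations agree. Its proof extends over two subsections and two appendices, with 26 numbered auxiliary statements. Most of that work compares the least fixpoint of a reduct with the computations in a run. The comparison is made for each direction of the theorem and for each inclusion, by inductions on transitions, strata and fixpoint stages.

We prove the same theorem without these inductions. We cut the facts of $\pure(\ded)$ into blocks, and ask what it means for a set $M$ to be stable on one block when everything outside the block is looked up in $M$. For the facts of one stratum at one local step, the answer is the definition of the stratified semantics. For the happens-before relation, it is the definition of transitive closure. The other blocks have no positive recursion, so their rules are just equivalences. Each answer is an ``if and only if'', and therefore serves both directions of the theorem.

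It remains to pass from the blocks back to the whole program. The blocks depend on each other cyclically, because the ground program has rules for every conceivable arrival time, including those in the past. However, only the rules whose bodies are true in $M$ matter. These respect any ordering of the local steps that is compatible with the messages of $M$. So one ordering of the steps does two jobs: it shows that $M$ is stable, and it schedules the transitions of a run.

\paragraph{Outline}
Section~\ref{sec:related} discusses earlier work. Sections~\ref{sec:prelim} and~\ref{sec:model} recall the definitions and the model-based semantics. Section~\ref{sec:correct} states the theorem and recalls the operational semantics; the proof is in Sections~\ref{sub:char}--\ref{sub:model-to-run}. Section~\ref{sec:discussion} concludes.

\section{Related Work}\label{sec:related}

The closest work is that of Ameloot et al.~\cite{source}, which has a precursor in a report by Alvaro et al.~\cite{report}. Both semantics and the theorem are theirs. We also keep their way of building a model from a run and a run from an ordered model, and their reasons why a model has no causal cycle and no $\rcvinf$-fact. What we replace is the verification of these constructions, which is the bulk of their proof. We also replace their argument about infinite backward paths by the choice of a minimal counterexample. None of their lemmas is assumed. We know of no proof of the theorem other than those by these authors.

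Our way of decomposing a program comes from the theory of splitting, begun by Lifschitz and Turner~\cite{splitting} and developed, among others, in~\cite{modules,symmetric,harrison,fandinno}. What we call stability on a set $A$ is the $A$-stability of Harrison and Lifschitz~\cite{harrison}, applied to the rules with head in $A$. The idea of ranking only the rules whose bodies hold in the given set is found in the version of Fages' theorem~\cite{fages} due to Erdem and Lifschitz~\cite{tight}, who also treat transitive closure. Lemma~\ref{lem:blocks} combines these two ideas. We claim no novelty for it, and include its short proof so that no splitting theorem has to be quoted. Our contribution is its use for Dedalus, with an order on the blocks that is taken from the model itself.

The rules that choose an arrival time go back to Sacc\`a and Zaniolo~\cite{choice}. The happens-before relation, and its linearization by sorting on a logical clock, are due to Lamport~\cite{lamport}. Answer set semantics for related distributed languages are given by Lobo et al.~\cite{lobo} and Ma et al.~\cite{ma}; see~\cite{source} for a comparison.

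\section{Preliminaries}\label{sec:prelim}

\subsection{Database Basics}

A \emph{schema} is a finite set of relation names with arities. A \emph{fact} has the form $R(\bar a)$, where $\bar a$ is a tuple over an infinite universe $\mathbf{dom}\supseteq\Nat$. An \emph{instance} is a set of facts.

\subsection{Datalog with Negation}

A \emph{rule} has a head atom and a body of positive and negated atoms. Rules are \emph{safe}: each variable occurs in a positive body atom. A \emph{program} is a set of rules over a schema. Replacing the variables of a rule by values gives a \emph{ground} rule. A ground rule is \emph{active} on an instance $J$ if its positive body atoms are in $J$ and its negated atoms are not.

Let $Q$ be a set of ground rules without negation. An instance is \emph{closed} under $Q$ if it contains the head of each rule of $Q$ whose body it contains. We write $\lm(Q)$ for the least closed instance.

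\subsubsection{Stratified Semantics}

A \emph{stratification} of a program $P$ puts each relation that heads a rule in one of the strata $1,\dots,n$, and all other relations in stratum $0$. In each rule, the positive body atoms must be in strata no higher than that of the head, and the negated atoms in strictly lower strata. The stratum of a rule is that of its head.

The output $P(I)$ on an instance $I$, which may contain facts of any stratum, is computed in rounds $k=1,\dots,n$. Round $k$ applies the rules of stratum $k$ up to a fixpoint. The output does not depend on the stratification~\cite{ahv}. Round $k$ adds only facts of stratum $k$ and reads no higher stratum. Hence $D=P(I)$ holds if and only if, for every $k=0,\dots,n$:
\begin{itemize}
\item[(S$_k$)] the stratum-$k$ facts of $D$ form the least set that contains the stratum-$k$ facts of $I$ and is closed under the ground rules of stratum $k$, with the literals of lower strata evaluated in $D$.
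\end{itemize}

\subsubsection{Stable Model Semantics}

Let $G$ be a set of ground rules and $M$ an instance. The \emph{reduct} $G^M$ results from dropping each rule that negates a fact of $M$, and erasing the negated atoms from the other rules. We call $M$ a \emph{stable model} of $G$ if $M=\lm(G^M)$~\cite{stable}. For a program $P$ on an input $I$, we take for $G$ all ground instances of rules of $P$, together with a bodiless rule for each fact of $I$.\footnote{In~\cite{source}, rules are grounded only with values that occur in $P$ or $I$. By safety, the other ground rules never fire in the computation of $\lm(G^M)$, so the stable models are the same.}

\subsection{Network and Distributed Databases}

A \emph{network} is a finite nonempty set $\nw\subseteq\mathbf{dom}$ of \emph{nodes}. A \emph{distributed database instance} $H$ assigns a finite instance $H(x)$ to each node $x$. A pair $(x,s)\in\nw\times\Nat$ is called a \emph{step} of $x$, with \emph{timestamp} $s$. The letters $d$ and $e$ denote steps.

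\section{Model-Based Semantics}\label{sec:model}

This section recalls the semantics of~\cite[Section~4]{source}.

\subsection{User Language: Dedalus}

A \emph{Dedalus program} $\ded$ consists of safe \emph{deductive}, \emph{inductive} and \emph{asynchronous} rules, which have respectively the forms
\[
R(\bar u)\gets B,\qquad R(\bar u)\bullet\gets B,\qquad R(\bar u)\mid y\gets B.
\]
An inductive rule derives a fact for the next step of the same node. An asynchronous rule sends a fact to the node named by the variable $y$. A \emph{message} is a fact whose relation heads an asynchronous rule. The deductive rules must have a stratification, and we fix one. As in~\cite{source}, rules contain no constants and each body $B$ has at least one positive atom.

An \emph{input} for $\ded$ is a distributed database instance $H$ over the relations of $\ded$ that head no rule. From now on we fix $\ded$ and $H$, and let $\nw$ be the network of $H$.

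\subsection{Transformation}

The schema $\schLT$ gives each relation of $\ded$ two extra leading arguments, a location and a timestamp. We write $B^{x,s}$ for the body $B$ with $x,s$ prepended to the arguments of every atom. For each deductive, inductive or asynchronous rule of $\ded$, the program $\pure(\ded)$ contains respectively the following rule, where $x,s,t$ are fresh variables:
\begin{align}
R(x,s,\bar u)&\gets B^{x,s}.\label{r:duc}\\
R(x,t,\bar u)&\gets B^{x,s},\ \tsucc(s,t).\label{r:ind}\\
\cand_R(x,s,y,t,\bar u)&\gets B^{x,s},\ \relall(y),\ \reltime(t),\ \neg\before(y,t,x,s).\label{r:cand}
\end{align}
It also contains the rules below. Here $R$ ranges over the relations that head asynchronous rules, and $\bar w$ is a tuple of distinct fresh variables. All auxiliary relation names are new.
\begin{align}
\chosen_R(x,s,y,t,\bar w)&\gets\cand_R(x,s,y,t,\bar w),\ \neg\other_R(x,s,y,t,\bar w).\label{r:chosen}\\
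\other_R(x,s,y,t,\bar w)&\gets\cand_R(x,s,y,t,\bar w),\ \chosen_R(x,s,y,t',\bar w),\ t\neq t'.\label{r:other}\\
R(y,t,\bar w)&\gets\chosen_R(x,s,y,t,\bar w).\label{r:deliv}\\[1ex]
\before(x,s,x,t)&\gets\relall(x),\ \tsucc(s,t).\label{r:local}\\
\before(x,s,y,t)&\gets\chosen_R(x,s,y,t,\bar w).\label{r:send}\\
\before(x,s,y,t)&\gets\before(x,s,z,s'),\ \before(z,s',y,t).\label{r:trans}\\[1ex]
\hassender(y,t,x,s)&\gets\chosen_R(x,s,y,t,\bar w),\ \neg\rcvinf(y,t).\label{r:sender}\\
\issmaller(y,t,x,s)&\gets\hassender(y,t,x,s),\ \hassender(y,t,x,s'),\ s<s'.\label{r:smaller}\\
\hasmax(y,t,x)&\gets\hassender(y,t,x,s),\ \neg\issmaller(y,t,x,s).\label{r:max}\\
\rcvinf(y,t)&\gets\hassender(y,t,x,s),\ \neg\hasmax(y,t,x).\label{r:inf}
\end{align}

\subsection{Semantics}

The \emph{built-in facts} are $\relall(x)$ for $x\in\nw$, $\reltime(s)$ and $\tsucc(s,s+1)$ for $s\in\Nat$, and the true comparisons $s<t$ and $s\neq t$ between natural numbers. The instance $\decl(H)$ consists of the built-in facts and all facts $R(x,s,\bar a)$ with $(x,s)$ a step and $R(\bar a)\in H(x)$. A \emph{model} of $\ded$ on $H$ is a stable model of $\pure(\ded)$ on $\decl(H)$.

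The built-in facts are called \emph{well-formed}, and so are the facts of the other relations that have nodes in their location positions and natural numbers in their timestamp positions. In rules \eqref{r:duc}--\eqref{r:inf}, each variable in such a position also occupies a position of the same kind in a positive body atom. So a ground rule with a well-formed positive body has only well-formed atoms. It follows that a reduct derives only well-formed facts, and that ground rules with other atoms never fire. We discard those rules and let $G$ be the set of remaining ground rules, including the bodiless rules for $\decl(H)$. The models are exactly the stable models of $G$.

We write a location and its timestamp as one step. For $d=(x,s)$, $e=(y,t)$ and $f=R(\bar a)$, we abbreviate $\chosen_R(x,s,y,t,\bar a)$ as $\chosen(d,e,f)$, and likewise for the other auxiliary relations. We write $f^e$ for $R(y,t,\bar a)$, and call this a \emph{data fact}. The set of data facts of $M$ is denoted $M|_{\schLT}$.

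\section{Correctness}\label{sec:correct}

We now prove the following theorem. Fair runs and their traces are defined in Section~\ref{sub:operational}.

\begin{theorem}[Ameloot et al.~\cite{source}]\label{thm:main}
For every Dedalus program $\ded$ and every input $H$ for $\ded$:
\begin{enumerate}
\item[(i)] each fair run $\run$ of $\ded$ on $H$ satisfies $\trace(\run)=M|_{\schLT}$ for some model $M$ of $\ded$ on $H$;
\item[(ii)] each model $M$ of $\ded$ on $H$ satisfies $\trace(\run)=M|_{\schLT}$ for some fair run $\run$ of $\ded$ on $H$.
\end{enumerate}
\end{theorem}

Section~\ref{sub:char} describes all models explicitly. Items (i) and (ii) are derived from that description in Sections~\ref{sub:run-to-model} and~\ref{sub:model-to-run}.

\subsection{Operational Semantics}\label{sub:operational}

The definitions are those of~\cite[Section~5.1]{source}.

\paragraph{Subprograms}
Let $D$ be an instance over the schema of $\ded$. We write $\deduc(D)$ for the output of the deductive rules on $D$ under the stratified semantics. We write $\induc(D)$ for the set of heads of the ground inductive rules that are active on $D$. For $y\in\nw$, we say that $D$ \emph{sends $f$ to $y$} if a ground asynchronous rule with head $f\mid y$ is active on $D$.

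\paragraph{Transitions and runs}
A \emph{configuration} $(\st,\buf)$ gives each node $x$ an instance $\st(x)$, its state, and a set $\buf(x)$ of pairs $(i,f)$, its buffer. The \emph{tag} $i\in\Nat$ records when the fact $f$ was sent.

A \emph{run} $\run$ is an infinite sequence of transitions, numbered from $0$, where transition $i$ leads from $(\st_i,\buf_i)$ to $(\st_{i+1},\buf_{i+1})$. Initially $\st_0(x)=H(x)$ and $\buf_0(x)=\emptyset$ for all $x$. Transition $i$ has an \emph{active node} $x_i$ and \emph{delivers} a set $m_i\subseteq\buf_i(x_i)$ to it. With
\[
D_i=\deduc\bigl(\st_i(x_i)\cup\{f\mid\exists j:(j,f)\in m_i\}\bigr),
\qquad
\delta^{i\to y}=\{(i,f)\mid D_i\text{ sends }f\text{ to }y\},
\]
the next configuration is given, for $x=x_i$ and all nodes $y\neq x$, by
\begin{align*}
\st_{i+1}(x)&=H(x)\cup\induc(D_i), & \st_{i+1}(y)&=\st_i(y),\\
\buf_{i+1}(x)&=(\buf_i(x)\setminus m_i)\cup\delta^{i\to x}, & \buf_{i+1}(y)&=\buf_i(y)\cup\delta^{i\to y}.
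\end{align*}

\paragraph{Fairness and trace}
The run is \emph{fair} if each node is active infinitely often, and each pair in a buffer $\buf_i(y)$ is delivered to $y$ in some transition $k\geq i$. Transition $i$ \emph{performs} the step $e_i=(x_i,s_i)$, where $s_i$ is the number of $j<i$ with $x_j=x_i$. The \emph{trace} of $\run$ is
\[
\trace(\run)=\{f^{e_i}\mid i\in\Nat,\ f\in D_i\}.
\]

\subsection{Characterization of Models}\label{sub:char}

In this subsection, $M$ is any set of well-formed facts that includes the built-in facts. For each step $e$, we read from $M$ its facts $D(e)$, its stored facts $S(e)$, its deductive input $I(e)$, and its senders $W(e)$:
\begin{align*}
D(e)&=\{f\mid f^e\in M\},\\
S(x,0)&=H(x),\qquad S(x,s+1)=H(x)\cup\induc(D(x,s)),\\
I(e)&=S(e)\cup\{f\mid\exists d:\chosen(d,e,f)\in M\},\\
W(e)&=\{d\mid\exists f:\chosen(d,e,f)\in M\}.
\end{align*}
We draw a \emph{local edge} $(x,s)\to(x,s+1)$ for each step $(x,s)$, and a \emph{message edge} $d\to e$ whenever $d\in W(e)$. Let $\prec$ be the transitive closure of the edges. All these notions depend only on the data facts and the $\chosen$-facts of $M$.

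\begin{proposition}\label{prop:char}
The set $M$ is a model if and only if it satisfies the following conditions.
\begin{enumerate}
\item[(C1)] $D(e)=\deduc(I(e))$ for every step $e$.
\item[(C2)] $\before(d,e)\in M$ iff $d\prec e$.
\item[(C3)] For every step $d$, node $y$ and message $f$, let $K$, $T$ and $O$ be the sets of steps $e$ of $y$ for which $M$ contains respectively $\cand(d,e,f)$, $\chosen(d,e,f)$ and $\other(d,e,f)$. Then:
\begin{itemize}
\item a step $e$ of $y$ is in $K$ iff $D(d)$ sends $f$ to $y$ and $e\not\prec d$;
\item either $T$ consists of one element of $K$, or $T=K=\emptyset$;
\item $O=K\setminus T$.
\end{itemize}
\item[(C4)] For every step $e$, the set $W(e)$ is finite, $\rcvinf(e)\notin M$, and:
\begin{itemize}
\item $\hassender(e,d)\in M$ iff $d\in W(e)$;
\item $\issmaller(e,d)\in M$ iff $W(e)$ contains $d$ and a later step of the same node;
\item $\hasmax(e,x)\in M$ iff $W(e)$ contains a step of $x$.
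\end{itemize}
\end{enumerate}
\end{proposition}

We first show that these conditions express stability on the separate blocks of a partition. Then we order the blocks.

\subsubsection{Blocks}

Let $A$ be a set of facts. Take the rules of $G^M$ with head in $A$, and evaluate in $M$ their body facts outside $A$: drop a rule if one of these is not in $M$, and erase them otherwise. Call the result $G^M_A$. Thus a set $X\subseteq A$ is closed under $G^M_A$ iff it contains the head of each rule of $G^M$ with head in $A$ and body in $X\cup(M\setminus A)$. We say that $M$ is \emph{stable on $A$} if $M\cap A=\lm(G^M_A)$. The next lemma does not use the particular form of $G$.

\begin{lemma}\label{lem:blocks}
\leavevmode
\begin{enumerate}
\item[(a)] A stable model of $G$ is stable on every set $A$.
\item[(b)] Let the well-formed facts be partitioned into blocks, with $M$ stable on each block. Suppose the blocks are well-ordered so that no rule of $G$ that is active on $M$ has a positive body atom in a later block than its head. Then $M$ is a stable model of $G$.
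\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $M=\lm(G^M)$ and $X=\lm(G^M_A)$. The set $M\cap A$ is closed under $G^M_A$, so $X\subseteq M\cap A$. A rule of $G^M$ with body in $X\cup(M\setminus A)$ therefore has its head in $M$, and if the head is in $A$ then it is in $X$. So $X\cup(M\setminus A)$ is closed under $G^M$, and must contain $M$. Hence $X=M\cap A$.

(b) Let $L=\lm(G^M)$. For each block $A$, the set $M\cap A$ is closed under $G^M_A$. So $M$ is closed under $G^M$, and $L\subseteq M$. Suppose $L\neq M$, and let $A$ be the first block that meets $M\setminus L$. Consider a rule of $G^M$ with head in $A$ and body in $(L\cap A)\cup(M\setminus A)$. It comes from a rule that is active on $M$, so its body facts outside $A$ lie in earlier blocks, where $M$ and $L$ agree. Hence its body is in $L$, and so is its head. Thus $L\cap A$ is closed under $G^M_A$. This gives $M\cap A\subseteq L$, a contradiction.
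\end{proof}

We use the following blocks:
\begin{itemize}
\item one block for the built-in facts;
\item for each step $e$, a \emph{data block} $\{f^e\mid f\text{ is of stratum }k\}$ for each stratum $k$, a block of all facts $\cand(e,\cdot,\cdot)$, and a block of all facts $\chosen(e,\cdot,\cdot)$;
\item six \emph{final blocks}, holding respectively all $\other$-, $\before$-, $\hassender$-, $\issmaller$-, $\hasmax$- and $\rcvinf$-facts.
\end{itemize}

\begin{claim}\label{claim:blocks}
The set $M$ is stable on all these blocks if and only if it satisfies (C1)--(C4).
\end{claim}

\begin{proof}
Stability on the built-in block is automatic. We take the other blocks in four groups.

\emph{Deductive.} A rule with head $f^e$ is a bodiless rule for $\decl(H)$, or has one of the forms \eqref{r:duc}, \eqref{r:ind} and \eqref{r:deliv}. The bodies of the last two lie outside the data blocks of $e$, so they are evaluated entirely in $M$. Together with $\decl(H)$, they leave a bodiless rule for $f^e$ exactly when $f\in I(e)$. The rules of form \eqref{r:duc} are the ground deductive rules with $e$ attached to each atom. Their literals of lower strata, which include all negated ones, are evaluated in $M$, that is, in $D(e)$. So stability on the data block of $e$ and $k$ is statement (S$_k$) for the deductive rules, with $I=I(e)$ and $D=D(e)$. Taken over all $e$ and $k$, this is (C1).

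\emph{Causality.} In the $\before$-block, rules \eqref{r:local} and \eqref{r:send} leave a bodiless rule for each edge, and rule \eqref{r:trans} is unchanged. The least closed set is the transitive closure of the edges, so stability is (C2).

In the remaining blocks, no rule has a positive body atom in the block of its head. Stability on such a block therefore says that a fact of the block is in $M$ iff it heads a rule that is active on $M$.

\emph{Sending.} Fix $d$, $y$ and $f$. Given (C2), stability for rule \eqref{r:cand} is the description of $K$ in (C3). For rules \eqref{r:chosen} and \eqref{r:other} it reads
\[
T=K\setminus O,\qquad O=\{e\in K\mid T\not\subseteq\{e\}\}.
\]
If $e\in T$, these equations give $e\in K\setminus O$, so $T=\{e\}$ and $O=K\setminus\{e\}$. If $T=\emptyset$, they give $O=\emptyset$ and then $K=\emptyset$. Conversely, the sets allowed by (C3) satisfy both equations.

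\emph{Finite messages.} Fix $e$, and let $V=\{d\mid\hassender(e,d)\in M\}$. Stability for rules \eqref{r:sender}--\eqref{r:inf} amounts to the following, where each of the last two lines uses the one before it:
\begin{itemize}
\item $V=W(e)$ if $\rcvinf(e)\notin M$, and $V=\emptyset$ otherwise;
\item $\issmaller(e,d)\in M$ iff $V$ contains $d$ and a later step of the same node;
\item $\hasmax(e,x)\in M$ iff among the steps of $x$ in $V$ there is a last one;
\item $\rcvinf(e)\in M$ iff some node has steps in $V$ but no last one. As $\nw$ is finite, this means that $V$ is infinite.
\end{itemize}
If these hold, then $\rcvinf(e)\in M$ would make $V$ both empty and infinite. So $\rcvinf(e)\notin M$ and $V=W(e)$ is finite, which gives (C4). Conversely, under (C4) the set $V=W(e)$ is finite and all four lines hold.
\end{proof}

\subsubsection{Total Order}

A \emph{schedule} for $M$ is a list $e_0,e_1,e_2,\dots$ that contains each step exactly once and in which every edge points forward. In a schedule, $e_i\prec e_j$ implies $i<j$.

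\begin{lemma}\label{lem:schedule}
If $M$ satisfies (C3) and (C4), then it has a schedule.
\end{lemma}

\begin{proof}
Local edges alone form no cycle, so a cycle would contain a message edge $d\to e$ with $e\prec d$. This is excluded by $T\subseteq K$ in (C3). So $\prec$ is a strict partial order.

Call $\{d\mid d\prec e\}$ the \emph{past} of $e$. Suppose some step has an infinite past. On each node that has such steps take the first one, and let $e$ be $\prec$-minimal among these finitely many steps. By (C4), only finitely many edges enter $e$, so one of them comes from a step $d$ with an infinite past. The first such step on the node of $d$ then precedes $e$ in $\prec$, a contradiction.

So every past is finite, and its size increases strictly along each edge. In particular, at most $|\nw|$ steps have a past of any given size. Listing the steps by increasing size of their past, with ties broken arbitrarily, gives a schedule.
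\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:char}]
A model satisfies (C1)--(C4) by Lemma~\ref{lem:blocks}(a) and Claim~\ref{claim:blocks}.

Conversely, assume (C1)--(C4). Then $M$ is stable on every block, and has a schedule $e_0,e_1,\dots$. We well-order the blocks as follows. The built-in block comes first. Next, for $i=0,1,\dots$, come the data blocks of $e_i$ by increasing stratum, then its $\cand$-block, then its $\chosen$-block. After all of these come the six final blocks, in the order in which they were listed.

Only in rules \eqref{r:ind} and \eqref{r:deliv} could a positive body atom lie in a later block than the head: these rules lead from a block of one step $d$ to a block of a step $e$. But if such a rule is active on $M$, then $d\to e$ is a local edge or a message edge, so $d$ is scheduled before $e$. By Lemma~\ref{lem:blocks}(b), $M$ is a model.
\end{proof}

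\begin{remark}
The restriction to active rules is essential. Take the rule $A()\mid y\gets A(),\mathtt{Id}(y)$. For any two steps $d$ and $e$, the rules of $G$ lead positively from $A()^d$, through $\cand$ and $\chosen$, to $A()^e$. So no order of the blocks respects all of $G$.
\end{remark}

\subsection{Run to Model}\label{sub:run-to-model}

Let $\run$ be a fair run, and let $e_i$ be the step performed by transition $i$. Each node is active infinitely often, so $e_0,e_1,\dots$ lists each step exactly once. We put into $M$ the built-in facts, the facts of $\trace(\run)$, and the facts
\[
\chosen(e_i,e_j,f)\quad\text{for all }j\in\Nat\text{ and }(i,f)\in m_j.
\]
This fixes $D$, $S$, $I$, $W$, $\prec$ and the sets $T$. We then add the facts of the remaining relations exactly as (C2)--(C4) prescribe. Three requirements are left to check.

\paragraph{Deductive}
We have $D(e_j)=D_j$ for all $j$. The state of a node changes only in its own transitions, so $\st_j(x_j)=S(e_j)$. Hence $I(e_j)$ is the instance to which transition $j$ applies $\deduc$, and (C1) holds.

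\paragraph{Finite messages}
A pair delivered in transition $j$ has a tag $i<j$. So $W(e_j)$ is finite, as (C4) requires. For the same reason, $e_0,e_1,\dots$ is a schedule.

\paragraph{Sending}
We check the requirement on $T$ in (C3), for $d=e_i$, a node $y$ and a message $f$. If $D_i$ does not send $f$ to $y$, then $(i,f)$ never enters the buffer of $y$, and $T=K=\emptyset$. Otherwise it enters that buffer once. By fairness it is delivered, and thereby removed, in some transition $j>i$. Then $T=\{e_j\}$, and $e_j\in K$ because $j>i$ rules out $e_j\prec e_i$.

\medskip
By Proposition~\ref{prop:char}, $M$ is a model. Its data facts are $\trace(\run)$, which proves Theorem~\ref{thm:main}(i).\qed

\subsection{Model to Run}\label{sub:model-to-run}

Let $M$ be a model. By Proposition~\ref{prop:char} and Lemma~\ref{lem:schedule}, it satisfies (C1)--(C4) and has a schedule $e_0,e_1,\dots$. Write $e_j=(x_j,s_j)$, and let $n_j(x)$ be the number of $i<j$ with $x_i=x$. Local edges point forward, so $s_j=n_j(x_j)$. Transition $j$ will have active node $x_j$ and deliver
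\[
m_j=\{(i,f)\mid\chosen(e_i,e_j,f)\in M\}.
\]
If $D(e_i)$ sends $f$ to $y$, then the set $K$ of (C3) is nonempty, since it contains all steps of $y$ scheduled after $e_i$. As message edges point forward, (C3) gives:
\begin{itemize}
\item[($*$)] If $D(e_i)$ sends $f$ to $y$, there is exactly one $k$ with $x_k=y$ and $(i,f)\in m_k$, and it satisfies $k>i$. Otherwise there is no such $k$.
\end{itemize}

\paragraph{Configurations}
For $j\in\Nat$ and $y\in\nw$, we define
\[
\st_j(y)=S(y,n_j(y)),\qquad
\buf_j(y)=\{(i,f)\mid\exists k:\ i<j\leq k,\ x_k=y,\ (i,f)\in m_k\}.
\]
Then $\st_0(y)=H(y)$ and $\buf_0(y)=\emptyset$.

\paragraph{Transitions}
By ($*$), we have $m_j\subseteq\buf_j(x_j)$. Since $\st_j(x_j)=S(e_j)$, transition $j$ computes $D_j=\deduc(I(e_j))$, which is $D(e_j)$ by (C1). Hence
\[
\st_{j+1}(x_j)=S(x_j,s_j+1)=H(x_j)\cup\induc(D_j),
\]
and the other states do not change. Next we compare $\buf_{j+1}(y)$ with $\buf_j(y)$, using ($*$). The pairs that disappear are those whose unique $k$ equals $j$: these form $m_j$ if $y=x_j$, and there are none otherwise. The pairs that appear are those with tag $j$, and these form $\delta^{j\to y}$. So we have defined a run $\run$.

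\paragraph{Fairness and trace}
The schedule lists all steps, so each node is active infinitely often. Each pair in $\buf_j(y)$ is delivered to $y$ in a transition $k\geq j$, by the definition of $\buf_j(y)$. So $\run$ is fair. Transition $j$ performs the step $e_j$ and computes $D(e_j)$, so $\trace(\run)=M|_{\schLT}$. This proves Theorem~\ref{thm:main}(ii).\qed

\section{Discussion}\label{sec:discussion}

We have derived the agreement between the two semantics of Dedalus from one description of the models. That description also covers the auxiliary relations, and it separates the roles of the rules. Rules \eqref{r:cand}--\eqref{r:other} give each message one arrival step. The rules for causality and finiteness guarantee a schedule. Every schedule of a model yields a fair run, and all these runs have the same trace.

The stratification of the deductive rules is used only to form and order the data blocks of a step, and to identify stability on them with (C1). Ameloot et al.\ ask whether stratification can be dropped, and whether constructs such as aggregation can be added. We have not treated these extensions, but the data blocks are the natural place to start.

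\begin{thebibliography}{99}

\bibitem{ahv} S.~Abiteboul, R.~Hull, and V.~Vianu. \emph{Foundations of Databases}. Addison-Wesley, 1995.

\bibitem{report} P.~Alvaro, T.~J. Ameloot, J.~M. Hellerstein, W.~Marczak, and J.~Van den Bussche. A declarative semantics for Dedalus. Technical Report UCB/EECS-2011-120, University of California, Berkeley, 2011.

\bibitem{dedalus} P.~Alvaro, W.~R. Marczak, N.~Conway, J.~M. Hellerstein, D.~Maier, and R.~Sears. Dedalus: Datalog in time and space. In \emph{Datalog Reloaded}, LNCS 6702. Springer, 2011.

\bibitem{source} T.~J. Ameloot, J.~Van den Bussche, W.~R. Marczak, P.~Alvaro, and J.~M. Hellerstein. Putting logic-based distributed systems on stable grounds. \emph{Theory and Practice of Logic Programming} 16(4):378--417, 2016. arXiv:1507.05539.

\bibitem{tight} E.~Erdem and V.~Lifschitz. Tight logic programs. \emph{Theory and Practice of Logic Programming} 3(4--5), 2003. arXiv:cs/0302038.

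\bibitem{fages} F.~Fages. Consistency of Clark's completion and existence of stable models. \emph{Journal of Methods of Logic in Computer Science} 1:51--60, 1994.

\bibitem{fandinno} J.~Fandinno and Y.~Lierler. Splitting answer set programs with respect to intensionality statements. In \emph{Proc.\ AAAI}, 2023. Extended version: arXiv:2503.19762.

\bibitem{symmetric} P.~Ferraris, J.~Lee, V.~Lifschitz, and R.~Palla. Symmetric splitting in the general theory of stable models. In \emph{Proc.\ IJCAI}, 2009.

\bibitem{stable} M.~Gelfond and V.~Lifschitz. The stable model semantics for logic programming. In \emph{Proc.\ ICLP/SLP}, 1988.

\bibitem{harrison} A.~Harrison and V.~Lifschitz. Stable models for infinitary formulas with extensional atoms. \emph{Theory and Practice of Logic Programming} 16(5--6), 2016. arXiv:1608.01603.

\bibitem{lamport} L.~Lamport. Time, clocks, and the ordering of events in a distributed system. \emph{Communications of the ACM} 21(7):558--565, 1978.

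\bibitem{splitting} V.~Lifschitz and H.~Turner. Splitting a logic program. In \emph{Proc.\ ICLP}, 1994.

\bibitem{lobo} J.~Lobo, J.~Ma, A.~Russo, and F.~Le. Declarative distributed computing. In \emph{Correct Reasoning}, LNCS 7265. Springer, 2012.

\bibitem{loo} B.~T. Loo et al. Declarative networking. \emph{Communications of the ACM} 52(11):87--95, 2009.

\bibitem{ma} J.~Ma, F.~Le, D.~Wood, A.~Russo, and J.~Lobo. A declarative approach to distributed computing: Specification, execution and analysis. \emph{Theory and Practice of Logic Programming} 13(4--5), 2013.

\bibitem{modules} E.~Oikarinen and T.~Janhunen. Achieving compositionality of the stable model semantics for Smodels programs. \emph{Theory and Practice of Logic Programming} 8(5--6), 2008. arXiv:0809.4582.

\bibitem{choice} D.~Sacc\`a and C.~Zaniolo. Stable models and non-determinism in logic programs with negation. In \emph{Proc.\ PODS}, 1990.

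\end{thebibliography}

\end{document}
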